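\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\Yt}{\widetilde{Y}}
\newcommand{\Wt}{\widetilde{W}}
\newcommand{\mm}{\mathfrak{m}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title[]{Scattering and Blow-Up at Arbitrarily High Energy for the Focusing Nonlinear Schr\"odinger Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the intercritical focusing nonlinear Schr\"odinger equation on $\R^N$ for localized data whose energy is arbitrarily large, but whose derivatives stay bounded in $d$ directions. If $d>2s_c$, all such data with a sufficiently spread momentum distribution scatter in both time directions, whatever their amplitude. If $d<2s_c$, every profile can be made to blow up. In the borderline case, which contains the three dimensional cubic equation, the sharp threshold is the mass of the $(N-1)$-dimensional ground state, measured on cross-sections. Outside one borderline case, we also decide whether a large quadratic phase of arbitrary signature makes an arbitrary profile scatter or blow up.
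\end{abstract}

\maketitle

\section{Introduction}

Our subject is the focusing nonlinear Schr\"odinger equation
\begin{equation}\tag{NLS}\label{eq:nls}
iu_t+\Delta u=-F(u),\qquad F(u)=|u|^{p-1}u,\qquad u(x,0)=u_0(x),
\end{equation}
on $\R^N$, $N\ge2$. The critical Sobolev exponent is assumed throughout to satisfy
\[
0<s_c=\frac N2-\frac2{p-1}<1 .
\]
Note that $\frac4{p-1}=N-2s_c$. We write $\norm{\cdot}_r$ for the norm of $L^r(\R^N)$, and we take data in
\[
\Sigma=\{f\in H^1:|x|f\in L^2\}.
\]
Such data have a unique maximal solution, which is continuous with values in $\Sigma$ \cite{Cazenave03}. The solution can cease to exist only if $\norm{\nabla u(t)}_2\to\infty$, and then we say it blows up. It conserves
\[
\text{Mass: }\ \norm{u}_2^2,\qquad\qquad
\text{Energy: }\ E[u]=\frac12\norm{\nabla u}_2^2-\frac1{p+1}\norm{u}_{p+1}^{p+1}.
\]
It \emph{scatters} forward in time if it exists for all $t\ge0$ and $e^{-it\Delta}u(t)$ converges in $H^1$ as $t\to\infty$. Backward scattering is defined in the same way.

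\subsection{The Soliton Solutions}
Let $Q$ be the positive radial decaying solution of $\Delta Q-Q+Q^p=0$ on $\R^N$. It generates the soliton $e^{it}Q$.

When $s_c=\frac12$, the power $p=1+\frac4{N-1}$ is mass critical in dimension $N-1$, and a second ground state becomes relevant. We denote by $R$ the positive radial decaying solution of $\Delta R-R+R^p=0$ on $\R^{N-1}$. By Pohozaev's identity \cite{Weinstein83},
\begin{equation}\label{eq:pohozaev}
\frac12\int_{\R^{N-1}}|\nabla R|^2=\frac1{p+1}\int_{\R^{N-1}}R^{p+1}.
\end{equation}
For the cubic equation on $\R^3$, $R$ is the Townes profile.

\subsection{Variance and Other Important Quantities}
The directional variances $V_j=\int x_j^2|u|^2\,dx$ obey the virial identities
\begin{equation}\label{eq:virial}
V_j'=4\operatorname{Im}\int x_j\bar u\,\partial_ju\,dx,\qquad
V_j''=8\norm{\partial_ju}_2^2-\frac{4(p-1)}{p+1}\norm{u}_{p+1}^{p+1}.
\end{equation}
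In particular, data in $\Sigma$ of negative energy blow up in both time directions \cite{Glassey77}.

Split $x=(y,z)\in\R^{N-d}\times\R^d$. We call the $d$ directions of $z$ \emph{slow}, and we set
\begin{align*}
\norm{f}_X&=\norm{f}_2+\norm{\,|x|f}_2+\norm{\nabla_zf}_2,\\
\sigma(f)&=\sup_{\xi\in\R^N}\|\hat f\|_{L^2(B(\xi,1))},\\
\mm(f)&=\sup_{z\in\R}\norm{f(\cdot,z)}_{L^2(\R^{N-1})}\qquad(d=1).
\end{align*}
The norm of $X$ contains no derivative in $y$, so it does not restrict the energy. The quantity $\sigma(f)$ is small when the momentum distribution of $f$ is spread out. It is Galilean invariant, so it cannot be made small by a change of reference frame. Finally, $\mm(f)^2$ is the largest mass of a cross-section. It is scale invariant when $s_c=\frac12$.

\subsection{At and Below the Ground State}
The mass-energy is the scale invariant product $E[u]\norm{u}_2^{2(1-s_c)/s_c}$. When it is smaller than that of $Q$, a solution with data in $\Sigma$ either scatters in both time directions or blows up in both, according to the size of its gradient \cite{HR08,DHR08,FXC11,Guevara14}. The case of equality is classified in \cite{CFR22}. For $s_c\le\frac12$, finite variance has recently been removed from the blow-up statement \cite{Yang26,LiuYang26}. That work also makes use of the masses of cross-sections.

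We will need the corresponding result for the mass critical equation.

\begin{thm}[Dodson \cite{Dodson15}; see \cite{TVZ08} for the uniform bound]\label{thm:dodson}
Let $N\ge2$, $p=1+\frac4{N-1}$ and $m<\norm{R}_{L^2}$. There is $\Lambda<\infty$ such that every solution of $iW_t+\Delta_yW=-F(W)$ on $\R^{N-1}$ with $\norm{W(0)}_{L^2}\le m$ is global and satisfies
\[
\norm{W}_{L^{p+1}(\R^{N-1}\times\R)}\le\Lambda .
\]
\end{thm}

\subsection{Above the Ground State}
Slightly above the threshold, Nakanishi and Schlag \cite{NS12} described the radial dynamics of the cubic equation on $\R^3$. Far above it, the available results are sufficient conditions.

Cazenave and Weissler \cite{CW92} showed that $e^{i\lambda|x|^2}\psi$ scatters forward in time for every $\psi\in\Sigma$ once $\lambda$ is large. Holmer, Platte and Roudenko \cite{HPR10} gave blow-up criteria. Duyckaerts and Roudenko \cite{DR15} proved a dichotomy in one time direction, in which the energy is corrected by the radial momentum.

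Miller \cite{Miller24} corrected the energy by the angular momentum, and so obtained solutions of arbitrarily large mass-energy which scatter in \emph{both} time directions. His criterion requires the Kato kinetic energy $\norm{\nabla|u_0|}_2^2$, suitably weighted by the mass, to lie below that of $Q$. He also asks whether blow-up can be arranged at every level of Kato kinetic energy, the natural candidates being the Cazenave--Weissler data with the phase reversed.

Here we show that in a large high-energy regime, neither the ground state $Q$ nor the angular momentum decides the outcome. It is decided by the number of slow directions and, in the borderline case, by $R$.

\subsection{Main Results}
We first state the result on behavior in both time directions.

\begin{thm}\label{thm:main}
Suppose $N\ge2$, $0<s_c<1$ and $1\le d\le N-1$.
\begin{itemize}
\item (Existence) Assume $d\ge2s_c$. Fix $A>0$, and if $d=2s_c$ fix also $m<\norm{R}_{L^2}$. Let $v_0\in\Sigma$ be any datum whose solution scatters in both time directions, for instance $v_0=0$. Then there is $\delta>0$ with the following property. If $w_0\in\Sigma$ satisfies
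\begin{equation}\label{eq:hyp}
\norm{w_0}_X\le A,\qquad\sigma(w_0)\le\delta,
\end{equation}
and, in the case $d=2s_c$, also
\begin{equation}\label{eq:hyp-mass}
\mm(w_0)\le m,
\end{equation}
then the solution with data $v_0+w_0$ is global and scatters in both time directions.
\item (Blow-Up) The restrictions on $d$ and $m$ are sharp. If $d<2s_c$, then for every nonzero $\psi\in\Sigma$ there are data $w_n\in\Sigma$ with $|w_n|=|\psi|$, bounded in $X$ and with $\sigma(w_n)\to0$, which blow up in finite positive time. If $d=2s_c$ and $m>\norm{R}_{L^2}$, there are data $w_n\in\Sigma$, bounded in $X$, with $\mm(w_n)\le m$ and $\sigma(w_n)\to0$, which blow up in both time directions.
\end{itemize}
\end{thm}

\begin{remark}
Two slow directions always suffice, and one suffices if $s_c<\frac12$. The borderline case is $d=1$, $s_c=\frac12$. It contains the cubic equation on $\R^3$ and the quintic equation on $\R^2$. The number $\delta$ does not depend on $\norm{\nabla_yw_0}_2$, so there is no upper bound on the energy or on the Kato kinetic energy. The datum $v_0$ may be taken from any of the two-sided scattering results above.
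\end{remark}

\begin{remark}
For any $A\ge\norm{\psi}_X$, condition \eqref{eq:hyp} holds for large $\lambda$ for the concentrated data $\lambda^{(N-d)/2}\psi(\lambda y,z)$. It also holds for the oscillating data $e^{i\lambda\varphi(y)}\psi$, for any smooth phase whose gradient has level sets of measure zero. See Lemma \ref{lem:examples}. These families may focus, and they need not carry angular momentum.
\end{remark}

In the borderline case the solutions are far from linear.

\begin{corollary}\label{cor:rebound}
Suppose $s_c=\frac12$. For every $\epsilon>0$ there is a real Schwartz function $u_0$ with
\[
0<E[u_0]\le\epsilon\norm{\nabla u_0}_2^2
\]
whose solution scatters in both time directions.
\end{corollary}

For these solutions $\norm{\nabla u(t)}_2^2\to2E[u_0]$ as $t\to\pm\infty$. Thus they collapse until their kinetic energy has grown by a factor of at least $1/(2\epsilon)$, and then they disperse again. In particular, Glassey's condition $E[u_0]<0$ cannot be relaxed to $E[u_0]<\epsilon\norm{\nabla u_0}_2^2$ for any $\epsilon>0$.

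Our second theorem concerns one time direction. For a real symmetric matrix $B$, let $k(B)$ be the largest multiplicity of a negative eigenvalue, with $k(B)=0$ if there is none.

\begin{thm}\label{thm:quadratic}
Suppose $N\ge2$ and $0<s_c<1$. Let $\psi\in\Sigma$ be nonzero, let $B\neq0$ be a real symmetric matrix, and let $u$ be the solution with data
\[
u_0=e^{i\lambda\,x\cdot Bx/4}\,\psi .
\]
\begin{itemize}
\item (Existence) If $k(B)<N-2s_c$, then $u$ scatters forward in time for all large $\lambda>0$.
\item (Blow-Up) If $k(B)>N-2s_c$, then $u$ blows up in finite positive time for all large $\lambda>0$.
\end{itemize}
\end{thm}

\begin{remark}
The case $B=I$ is the theorem of \cite{CW92}. The case $B=-I$ answers the question from \cite{Miller24} for every profile. For the cubic equation on $\R^3$, that case can also be deduced from a criterion in \cite{HPR10}.

Backward behavior is governed by $-B$. So if $N\ge3$ and the eigenvalues of $B$ are simple, every profile scatters in both directions. If $N=2$ and $B=\operatorname{diag}(1,-1)$, every profile scatters in both directions for $p<5$ and blows up in both directions for $p>5$.
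\end{remark}

\begin{remark}
We do not treat the endpoint $m=\norm{R}_{L^2}$. The case $k(B)=N-2s_c$ is covered only as far as Theorem \ref{thm:main} applies. Our results fall short of a classification of all solutions above the ground state. In particular, we do not prove soliton resolution, or that every global solution is bounded in $H^1$.
\end{remark}

We now describe the method and its sources. The main step is a lower bound on the lifespan which is independent of the energy.

For $d>2s_c$ it comes from mixed-norm Strichartz estimates. Local theory with regularity in only some of the variables is due to Tzvetkov and Visciglia \cite{TV12} on product spaces, and to Koh, Lee and Seo \cite{KLS22} on $\R^N$. Proposition \ref{prop:sub} is a variant of their results in which the slow directions may change with time. It uses first order operators of the kind employed by Carles \cite{Carles05} for anisotropic quadratic potentials.

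For $d=2s_c$ the problem is not perturbative, and we compare the solution with the family of mass critical flows on its cross-sections. Reductions to lower dimensional flows are known on waveguides \cite{HP14,Luo22}, and the thresholds in \cite{Luo22} involve the Townes profile. Slowly varying large data were used for the Navier--Stokes equations in \cite{CG10}.

The blow-up proof combines an anisotropic lens transformation with the idea, taken from \cite{HPR10}, of bounding the potential energy from below in terms of the variance.

\section{Slow Directions and the Lifespan Results}

In this section we allow $1\le d\le N$, with $y$ absent if $d=N$, and we assume $d\ge2s_c$. All constants may depend on $N$, $p$ and $d$. Put
\[
\alpha=\frac12-\frac1{p+1},\qquad\text{so that }0<N\alpha<1.
\]

\subsection{Mixed-Norm Estimates}
If $d>2s_c$, choose $\vartheta\in(0,1)$ with $2s_c<d(1-\vartheta)<2$. If $d=2s_c$, take $\vartheta=0$. Define
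\[
\frac1\rho=\frac12-\vartheta\alpha,\qquad
\frac1{\tilde\rho}=\frac\vartheta{p+1},\qquad
\frac2q=\big(N-d(1-\vartheta)\big)\alpha,
\]
and
\[
\gamma=1-\frac{p+1}q=\frac{p-1}4\big(d(1-\vartheta)-2s_c\big).
\]
Then $\gamma>0$ if $d>2s_c$, and $\gamma=0$ if $d=2s_c$. On a time interval $I$ we use the spaces
\[
Y(I)=L^q_tL^{p+1}_yL^\rho_z,\qquad\Yt(I)=L^q_tL^{p+1}_yL^{\tilde\rho}_z,
\]
and the dual $Y'(I)$ of $Y(I)$. H\"older's inequality gives
\begin{equation}\label{eq:holder}
\norm{|f|^{p-1}h}_{Y'(I)}\le|I|^\gamma\norm{f}_{\Yt(I)}^{p-1}\norm{h}_{Y(I)}.
\end{equation}
Since $\frac1\rho-\frac1{\tilde\rho}=\frac{1-\vartheta}2<\frac1d$, the Sobolev embedding in $z$ gives
\begin{equation}\label{eq:sobolev}
\norm{f}_{\Yt}\le C\big(\norm{f}_Y+\norm{\nabla_z|f|}_Y\big).
\end{equation}

We have $2\le\rho\le p+1$. Minkowski's inequality therefore allows us to apply the dispersive estimate first in $y$ and then in $z$, and we obtain
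\[
\norm{e^{it\Delta}f}_{L^{p+1}_yL^\rho_z}\le C|t|^{-2/q}\norm{f}_{L^{(p+1)'}_yL^{\rho'}_z}.
\]
As $2<q<\infty$, the $TT^*$ argument yields
\begin{equation}\label{eq:strichartz}
\Big\|e^{i(t-t_0)\Delta}f+\int_{t_0}^te^{i(t-s)\Delta}G(s)\,ds\Big\|_{Y\cap L^\infty_tL^2_x}\le C\big(\norm{f}_2+\norm{G}_{Y'}\big).
\end{equation}

\begin{lemma}\label{lem:gronwall}
Let $I=[t_0,t_1]$ with $|I|\le1$, and let $\norm{f}_{\Yt(I)}\le L$. Suppose $h\in Y(I)$ satisfies
\[
h(t)=e^{i(t-t_0)\Delta}h_0+\int_{t_0}^te^{i(t-s)\Delta}(G+H)\,ds,\qquad|G|\le p|f|^{p-1}|h| .
\]
Then
\[
\norm{h}_{Y\cap L^\infty_tL^2_x}\le C(L)\big(\norm{h_0}_2+\norm{H}_{Y'}\big).
\]
There are constants $\eta_0>0$ and $C_0\ge1$ such that one may take $C(L)=C_0$ whenever $|I|^\gamma L^{p-1}\le\eta_0$.
\end{lemma}

\begin{proof}
If $|I|^\gamma L^{p-1}$ is small, then \eqref{eq:holder} allows the contribution of $G$ in \eqref{eq:strichartz} to be absorbed. In general, cut $I$ into $O(1+L^q)$ intervals on which the $\Yt$ norm of $f$ is small, and iterate.
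\end{proof}

\subsection{Commuting Operators and Kato's Inequality}
Given real numbers $\beta_1,\dots,\beta_N$, set
\[
c_j(t)=1+\beta_jt,\qquad
\Gamma_j=c_j(t)\partial_j-\frac{i\beta_j}2x_j,\qquad
J_j=x_j+2it\partial_j .
\]
These operators commute with $i\partial_t+\Delta$. Moreover $J=e^{it\Delta}xe^{-it\Delta}$ and
\begin{equation}\label{eq:recover}
x_j=c_jJ_j-2it\Gamma_j .
\end{equation}
Whenever $c_j\neq0$ and $t\ne0$, they are conjugate to derivatives:
\[
\Gamma_j=c_j\,e^{i\beta_jx_j^2/4c_j}\,\partial_j\,e^{-i\beta_jx_j^2/4c_j},\qquad
J_j=2it\,e^{ix_j^2/4t}\,\partial_j\,e^{-ix_j^2/4t}.
\]
Kato's inequality thus takes the form
\begin{equation}\label{eq:kato}
|c_j|\,\big|\partial_j|f|\big|\le|\Gamma_jf|,\qquad
2|t|\,\big|\partial_j|f|\big|\le|J_jf| .
\end{equation}

Let $\mathcal D$ be any of $1$, $\partial_j$, $\Gamma_j$, $J_j$. By gauge invariance of $F$,
\[
|\mathcal DF(u)|\le p|u|^{p-1}|\mathcal Du| .
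\]
If $u$ is a solution with data in $\Sigma$, then $\mathcal Du\in Y(I)$ on every compact interval $I$ of existence. Indeed, $\mathcal DF(u)$ lies in a standard dual Strichartz space by the local theory \cite{Cazenave03}, and the Christ--Kiselev lemma \cite{CK01} applies. By \eqref{eq:sobolev}, also $u\in\Yt(I)$.

So Lemma \ref{lem:gronwall} applies with $h=\mathcal Du$, $f=u$ and $H=0$. Taking $\mathcal D=\partial_j$ shows that \emph{a solution cannot blow up while its $\Yt$ norm stays bounded.}

\subsection{The Lifespan Results}

\begin{prop}\label{prop:sub}
Suppose $d>2s_c$, and let $A,\kappa>0$. There are $\tau\in(0,1]$ and $L$, depending only on $A$ and $\kappa$, with the following property. Let $I=[t_0,t_1]$ with $|I|\le\tau$. Assume that $|c_j|\ge\kappa$ on $I$ for each slow index $j$, and that $u(t_0)\in\Sigma$ satisfies
\[
\norm{u(t_0)}_2+\sum_{j\ \mathrm{slow}}\norm{\Gamma_ju(t_0)}_2\le A .
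\]
Then $u$ exists on $I$ and $\norm{u}_{\Yt(I)}\le L$. Moreover, for every $\mathcal D$ as above,
\[
\sup_I\norm{\mathcal Du}_2\le C_0\norm{\mathcal Du(t_0)}_2 .
\]
\end{prop}

\begin{proof}
Consider a subinterval $[t_0,T]$ on which $u$ exists and $\tau^\gamma\norm{u}_{\Yt}^{p-1}\le\eta_0$. There Lemma \ref{lem:gronwall} gives
\[
\norm{\mathcal Du}_{Y\cap L^\infty_tL^2_x}\le C_0\norm{\mathcal Du(t_0)}_2 .
\]
By \eqref{eq:sobolev} and \eqref{eq:kato}, it follows that $\norm{u}_{\Yt}\le L:=C(1+\kappa^{-1})A$. Choose $\tau$ with $\tau^\gamma L^{p-1}\le\eta_0/2$, and conclude by continuity in $T$.
\end{proof}

In the borderline case $\gamma=0$, so shortening the interval gains nothing in \eqref{eq:holder}. The next result replaces that gain.

\begin{prop}\label{prop:crit}
Suppose $s_c=\frac12$ and $d=1$. Let $v_0\in\Sigma$, $A>0$ and $m<\norm{R}_{L^2}$. There are $\tau\in(0,1]$ and $L$ such that, whenever $w_0\in\Sigma$ satisfies
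\[
\norm{w_0}_2+\norm{\partial_zw_0}_2\le A,\qquad\mm(w_0)\le m,
\]
the solution $u$ with data $v_0+w_0$ exists on $[0,\tau]$ and $\norm{u}_{\Yt([0,\tau])}\le L$.
\end{prop}

\begin{proof}
In this case $Y=L^{p+1}_{t,y}L^2_z$ and $\Yt=L^{p+1}_{t,y}L^\infty_z$. The one dimensional Sobolev inequality gives
\begin{equation}\label{eq:agmon}
\norm{f}_{\Yt}^2\le C\norm{f}_Y\norm{\partial_zf}_Y .
\end{equation}
Constants in this proof may depend on $v_0$, $A$ and $m$.

\smallskip
Step I: \textit{The flow on cross-sections.}
The map $z\mapsto w_0(\cdot,z)$ belongs to $H^1(\R;L^2_y)$, and in particular it is continuous. For each $z$, let $W(z)$ be the solution of
\[
iW_t+\Delta_yW=-F(W)
\]
with data $w_0(\cdot,z)$. By Theorem \ref{thm:dodson}, it is global and $\norm{W(z)}_{L^{p+1}_{t,y}}\le\Lambda$.

Given $z$ and $z'$, cut the time axis into a bounded number of intervals on which $W(z)$ and $W(z')$ are both small in $L^{p+1}_{t,y}$. The Strichartz estimates on $\R^{N-1}$ then give
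\begin{align*}
\norm{W(z)}_{L^{p+1}_{t,y}}&\le C\norm{w_0(\cdot,z)}_{L^2_y},\\
\norm{W(z)-W(z')}_{L^{p+1}_{t,y}}&\le C\norm{w_0(\cdot,z)-w_0(\cdot,z')}_{L^2_y}.
\end{align*}
Put $z'=z+\zeta$, take $L^2_z$ norms, and use Minkowski's inequality, which applies because $p+1\ge2$. We find
\[
\norm{W}_Y\le CA,\qquad\norm{W(\cdot+\zeta)-W}_Y\le CA|\zeta| .
\]
Since $Y$ is reflexive, $\norm{\partial_zW}_Y\le CA$. By \eqref{eq:agmon} and \eqref{eq:holder},
\begin{equation}\label{eq:Wbounds}
\norm{W}_{\Yt(\R)}\le L_0,\qquad
\norm{F(W)}_{Y'(\R)}+\norm{\partial_zF(W)}_{Y'(\R)}\le C,
\end{equation}
where $L_0$ depends only on $A$ and $m$.

\smallskip
Step II: \textit{An approximate solution.}
Set $\Wt=e^{it\partial_z^2}W$. Applying $e^{it\partial_z^2}$ to the integral equation for $W$ gives
\[
\Wt(t)=e^{it\Delta}w_0+i\int_0^te^{i(t-s)\Delta}e^{is\partial_z^2}F(W(s))\,ds .
\]
We have $\|(e^{it\partial_z^2}-1)f\|_{L^2_z}\le\sqrt{2|t|}\,\norm{\partial_zf}_{L^2_z}$. Hence Step I yields
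\begin{equation}\label{eq:errors}
\|\Wt-W\|_{Y([0,\tau])}+\|e^{it\partial_z^2}F(W)-F(W)\|_{Y'([0,\tau])}\le C\tau^{1/2}.
\end{equation}
Let $\ell=e^{it\Delta}v_0$ and
\[
\omega(\tau)=\tau^{1/2}+\norm{\ell}_{Y([0,\tau])}.
\]
Then $\omega$ is independent of $w_0$, and $\omega(\tau)\to0$ as $\tau\to0$.

\smallskip
Step III: \textit{Bootstrap.}
Suppose $T\le\tau$ lies in the interval of existence of $u$, and that $\norm{u}_{\Yt([0,T])}\le L_0+1$. All norms in this step are taken on $[0,T]$. Lemma \ref{lem:gronwall} gives $\norm{\partial_zu}_Y\le C$.

The function $h=u-\Wt-\ell$ vanishes at $t=0$ and solves
\[
ih_t+\Delta h=-\big(F(u)-F(W)\big)+\big(e^{it\partial_z^2}F(W)-F(W)\big).
\]
Moreover
\[
|F(u)-F(W)|\le p\big(|u|+|W|\big)^{p-1}\big(|h|+|\Wt-W|+|\ell|\big).
\]
By \eqref{eq:holder}, \eqref{eq:Wbounds} and \eqref{eq:errors}, the source term can therefore be written as $G+H$, where
\[
|G|\le p\big(|u|+|W|\big)^{p-1}|h|,\qquad\norm{H}_{Y'}\le C\omega(\tau).
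\]
Lemma \ref{lem:gronwall} gives $\norm{h}_Y\le C\omega(\tau)$, and hence $\norm{u-W}_Y\le C\omega(\tau)$. Since $\partial_z(u-W)$ is bounded in $Y$, inequality \eqref{eq:agmon} improves this to
\[
\norm{u-W}_{\Yt}\le C\omega(\tau)^{1/2}.
\]
Choose $\tau$ so that the right side is at most $\frac12$. Then $\norm{u}_{\Yt([0,T])}\le L_0+\frac12$. The proposition follows by continuity in $T$, with $L=L_0+1$.
\end{proof}

\begin{remark}
The hypothesis $\mm(w_0)\le m$ was used only to obtain the bound $\Lambda$ on every cross-section. Any other hypothesis giving such a bound may replace \eqref{eq:hyp-mass} in Theorem \ref{thm:main}.
\end{remark}

\subsection{A Criterion for Scattering}
Define the exponent $a$ and the space $Z$ by
\[
\frac{p-1}a=1-N\alpha,\qquad Z(I)=L^a(I;L^{p+1}).
\]
Then $a>p+1$ and $\frac2a=N\alpha-s_c$. In particular $aN\alpha>1$. The following lemma is a standard consequence of the theory in \cite{CW92}.

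\begin{lemma}\label{lem:stability}
Let $v$ be a solution which scatters forward in time and is defined on $[\tau,\infty)$. We allow $v=0$. There is $\epsilon>0$ such that any solution $u$ with
\[
\big\|e^{i(t-\tau)\Delta}\big(u(\tau)-v(\tau)\big)\big\|_{Z([\tau,\infty))}\le\epsilon
\]
scatters forward in time.
\end{lemma}

\begin{proof}
By the dispersive estimate and the Hardy--Littlewood--Sobolev inequality, the Duhamel operator maps $L^{a/p}_tL^{(p+1)/p}_x$ to $Z$.

We first check that $v\in Z([\tau,\infty))$. The Sobolev and Strichartz inequalities give $\|e^{it\Delta}f\|_Z\le C\norm{f}_{H^1}$. Since $v$ scatters, it follows that $\|e^{i(t-T)\Delta}v(T)\|_{Z([T,\infty))}\to0$ as $T\to\infty$. A continuity argument then gives $v\in Z([T,\infty))$ for large $T$. On $[\tau,T]$ the solution is bounded in $H^1$.

Now cut $[\tau,\infty)$ into finitely many consecutive intervals $I_j$ on which $\norm{v}_Z$ is small. As long as $u$ exists, $h=u-v$ satisfies
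\[
\norm{h}_{Z(I_j)}\le\epsilon+C\sum_{l\le j}\big(\norm{v}_{Z(I_l)}+\norm{h}_{Z(I_l)}\big)^{p-1}\norm{h}_{Z(I_l)} .
\]
For small $\epsilon$, induction on $j$ and continuity show that $\norm{u}_Z$ is finite on the whole forward lifespan.

Finally, let $2/q_0=N\alpha$. The pair $(q_0,p+1)$ is admissible, and
\[
\norm{F(u)}_{L^{q_0'}_tW^{1,(p+1)'}_x}\le C\norm{u}_Z^{p-1}\norm{u}_{L^{q_0}_tW^{1,p+1}_x}.
\]
Subdividing once more bounds $u$ in $L^\infty_tH^1_x\cap L^{q_0}_tW^{1,p+1}_x$. So $u$ is global forward in time and scatters.
\end{proof}

\begin{lemma}\label{lem:vanishing}
Suppose $\norm{(1+|x|)f_n}_2$ is bounded. Then $\sigma(f_n)\to0$ if and only if
\begin{equation}\label{eq:vanishing}
e^{-i\xi_n\cdot x}f_n\rightharpoonup0\ \text{ in }L^2\quad\text{for every sequence }(\xi_n)\subset\R^N .
\end{equation}
In that case $\|e^{it\Delta}f_n\|_{Z([\tau,\infty))}\to0$ for every $\tau>0$.
\end{lemma}

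\begin{proof}
The functions $\hat f_n$ are bounded in $H^1$, and \eqref{eq:vanishing} says that all their translates tend weakly to zero. The equivalence therefore follows from Rellich's theorem.

Fix $t>0$ and put $g_n=e^{i|x|^2/4t}f_n$. The explicit formula for the propagator gives
\[
\norm{e^{it\Delta}f_n}_{p+1}=Ct^{-N\alpha}\norm{\hat g_n}_{p+1}.
\]
The functions $\hat g_n$ are bounded in $H^1$, uniformly in $t$. Also $g_n$ satisfies \eqref{eq:vanishing}, so $\sigma(g_n)\to0$. By Lions' lemma \cite[Lemma I.1]{Lions84}, a bounded sequence in $H^1$ whose $L^2$ norms on unit balls tend uniformly to zero tends to zero in $L^{p+1}$. Hence $\norm{\hat g_n}_{p+1}\to0$. As $aN\alpha>1$, dominated convergence in $t$ finishes the proof.
\end{proof}

\begin{lemma}\label{lem:examples}
Let $\psi\in\Sigma$ and $d\le N-1$. Let $\varphi(y)$ be smooth and real, and suppose that each level set of $\nabla\varphi$ has measure zero. Then the families
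\[
\lambda^{(N-d)/2}\psi(\lambda y,z)\qquad\text{and}\qquad e^{i\lambda\varphi(y)}\psi,\qquad\lambda\ge1,
\]
have $X$ norm at most $\norm{\psi}_X$, and $\sigma\to0$ along both as $\lambda\to\infty$.
\end{lemma}

\begin{proof}
The bounds in $X$ are clear. For the first family, $\sigma^2$ is at most the largest integral of $|\hat\psi|^2$ over a set of the form $\{|\xi_y-\eta|\le1/\lambda\}$. This tends to zero.

For the second family we verify \eqref{eq:vanishing} along $\lambda_n\to\infty$. It is enough to show that
\[
\int e^{i(\lambda_n\varphi-\xi_n\cdot x)}\chi\,dx\to0
\]
for a set of functions $\chi$ which is dense in $L^1$. We may assume that $\xi_n/\lambda_n$ tends to some $\xi\in\R^N$ or to infinity. In the first case take $\chi\in C_c^\infty$ supported in the open set $\{\nabla_x\varphi\ne\xi\}$, which has full measure. In the second case take any $\chi\in C_c^\infty$. One integration by parts gives the claim.
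\end{proof}

\section{Global Existence and Blow-Up}

We prove Theorem \ref{thm:quadratic} first, since it supplies one of the blow-up statements in Theorem \ref{thm:main}.

\subsection{Proof of Theorem \ref{thm:quadratic}}
After a rotation, $B=\operatorname{diag}(b_1,\dots,b_N)$. Take $\beta_j=\lambda b_j$, and define
\[
\mathcal N(t)=\norm{u(t)}_2+\sum_{j=1}^N\big(\norm{\Gamma_ju(t)}_2+\norm{J_ju(t)}_2\big).
\]
At time zero, $|\Gamma_ju_0|=|\partial_j\psi|$ and $|J_ju_0|=|x_j\psi|$. So $\mathcal N(0)$ does not depend on $\lambda$. Write $k=k(B)$. Constants below may depend on $B$ and $\psi$, but not on $\lambda$.

\begin{proof}[Proof of existence]
Here $d:=N-k>2s_c$. Cut the half-line $\{\lambda t\ge0\}$ at the midpoints between consecutive distinct values of $1/|b_j|$, where $b_j<0$. This produces at most $N$ intervals. On each of them, $|c_j(t)|=|1+b_j\lambda t|$ is bounded below by a constant $\kappa>0$, except for the indices belonging to a single negative eigenvalue. So on each interval we can designate $d$ indices as slow.

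Apply Proposition \ref{prop:sub} at most $N$ times, with $A=C_0^N\mathcal N(0)$. We obtain $\tau>0$, independent of $\lambda$, such that $u$ exists on $[0,\tau]$ and $\mathcal N(\tau)\le C$.

Let $\ell(t)=e^{i(t-\tau)\Delta}u(\tau)$. The $L^2$ norms of $\ell$, $\Gamma_j\ell$ and $J_j\ell$ are constant in time. By \eqref{eq:kato},
\[
\norm{\partial_j|\ell(t)|}_2\le C/t\qquad\text{for every }j .
\]
Since $B\ne0$, some $b_j$ is nonzero. For that index, large $\lambda$ and $t\ge\tau$, we have $|c_j(t)|\ge\lambda|b_j|t/2$, and so
\[
\norm{\partial_j|\ell(t)|}_2\le C/(\lambda t).
\]
Rescaling each variable separately in the Gagliardo--Nirenberg inequality gives
\[
\norm{\ell(t)}_{p+1}\le C\norm{\ell(t)}_2^{1-N\alpha}\prod_{j=1}^N\norm{\partial_j|\ell(t)|}_2^\alpha\le C\lambda^{-\alpha}t^{-N\alpha}.
\]
Thus $\norm{\ell}_{Z([\tau,\infty))}\to0$ as $\lambda\to\infty$, and Lemma \ref{lem:stability} applies with $v=0$.
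\end{proof}

\begin{proof}[Proof of blow-up]
Now $k(p-1)>4$, so $k=N$ or $k=N-1$. Rescaling $\lambda$, we may assume $b_1=\dots=b_k=-1$. If $k=N-1$, let $b=b_N\neq-1$. When $N=2$ we normalize the most negative eigenvalue, so that $b>-1$.

Write $x=(y,z)$ with $y\in\R^k$. We give the formulas for $k=N-1$. For $k=N$, omit every term involving $z$ and put $c=1$.

We suppose that $u$ exists on $[0,1/\lambda)$, and we derive a contradiction for large $\lambda$. Set
\[
s=1-\lambda t,\qquad c=1+b(1-s),\qquad\nu=\frac{k(p-1)}2-2>0,
\]
and
\[
D=\frac{s^2}{c^2},\qquad g=s^{-\nu}|c|^{-(p-1)/2}.
\]
Since $1+b\ne0$, we can fix $\epsilon\in(0,1)$, independent of $\lambda$, such that for $0<s\le\epsilon$ the function $|c|$ is bounded away from zero, $D$ increases with $s$, and $g$ decreases with $s$. Let $t_0=(1-\epsilon)/\lambda$.

\smallskip
Step I: \textit{Before the focus.}
On $[0,t_0]$ at least two of the functions $c_j$ are bounded below by $\epsilon$. This is clear if $k\ge2$, and for $N=2$, $k=1$ it follows from $b>-1$. Proposition \ref{prop:sub} with $d=2$ gives $\mathcal N(t_0)\le C$ for large $\lambda$. By \eqref{eq:recover}, also $\norm{\,|x|u(t_0)}_2\le C$.

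\smallskip
Step II: \textit{The lens transformation.}
Introduce the time $\theta=t/s$, so that $s=(1+\lambda\theta)^{-1}$. The interval $[t_0,1/\lambda)$ becomes $[\theta_0,\infty)$, where $\theta_0=t_0/\epsilon$. Define $\phi$ by
\[
u(y,z,t)=s^{-k/2}|c|^{-1/2}\exp\Big(\frac{i\lambda}4\Big(\frac{bz^2}c-\frac{|y|^2}s\Big)\Big)\,\phi\Big(\frac ys,\frac zc,\theta\Big).
\]
Then
\[
i\phi_\theta+\Delta_y\phi+D\,\partial_z^2\phi=-g\,F(\phi).
\]
We have $\norm{\phi}_2=\norm{\psi}_2$, $\norm{\partial_j\phi}_2=\norm{\Gamma_ju}_2$ and $\norm{x_j\phi}_2=\norm{x_ju}_2/|c_j|$. By Step I, $\phi(\theta_0)$ is bounded in $\Sigma$, uniformly in $\lambda$.

Let $U=\norm{\phi}_{p+1}^{p+1}$ and
\[
H=\frac12\norm{\nabla_y\phi}_2^2+\frac D2\norm{\partial_z\phi}_2^2-\frac g{p+1}U .
\]
In terms of $u$, this is
\[
H=s^2\Big(E[u]+\sum_j\Big[\frac{\beta_j^2}{8c_j^2}V_j-\frac{\beta_j}{8c_j}V_j'\Big]\Big).
\]
So the following identities are consequences of energy conservation and \eqref{eq:virial}, and they require no further regularity:
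\begin{align}
\frac{dH}{d\theta}&=\frac12\frac{dD}{d\theta}\norm{\partial_z\phi}_2^2-\frac1{p+1}\frac{dg}{d\theta}\,U,\label{eq:H}\\
\frac{d^2}{d\theta^2}\norm{\,|y|\phi}_2^2&=16H-8D\norm{\partial_z\phi}_2^2-\frac{8\nu}{p+1}\,gU,\label{eq:Vy}\\
\frac d{d\theta}\norm{z\phi}_2^2&=4D\operatorname{Im}\int z\bar\phi\,\partial_z\phi .\label{eq:Vz}
\end{align}
Since $s$ decreases with $\theta$, the choice of $\epsilon$ makes the right side of \eqref{eq:H} nonpositive. Hence $H\le H(\theta_0)\le C$.

\smallskip
Step III: \textit{The contradiction.}
Integrate \eqref{eq:Vy} twice, up to time $\theta_0+2$, and use that the variance is nonnegative. On $I=[\theta_0,\theta_0+1]$ this gives
\begin{equation}\label{eq:budget}
\sup_I\norm{\,|y|\phi}_2^2+\int_I\Big(D\norm{\partial_z\phi}_2^2+gU\Big)\,d\theta\le C .
\end{equation}
By \eqref{eq:Vz},
\[
\Big|\frac d{d\theta}\norm{z\phi}_2\Big|\le2D\norm{\partial_z\phi}_2 .
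\]
As $D\le C$, the bound \eqref{eq:budget} gives $\norm{z\phi}_2\le C$ on $I$.

The full variance of $\phi$ is therefore bounded on $I$, so half of its mass stays in a fixed ball. By H\"older's inequality, $U\ge1/C$ on $I$. Now \eqref{eq:budget} implies $\int_Ig\,d\theta\le C$. On the other hand $g\ge(\lambda\theta)^\nu/C$, so $\int_Ig\,d\theta\ge\lambda^\nu/C$. This is impossible for large $\lambda$. Hence $u$ blows up before time $1/\lambda$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of existence]
The hypotheses on $w_0$ are invariant under complex conjugation. By time reversal, it is enough to prove scattering forward in time.

Suppose this fails for every $\delta$. Then there are $w_n$ with $\norm{w_n}_X\le A$ and $\sigma(w_n)\to0$, satisfying \eqref{eq:hyp-mass} if $d=2s_c$, such that the solutions $u_n$ with data $v_0+w_n$ do not scatter forward in time. Let $v$ be the solution with data $v_0$.

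\smallskip
Step I: \textit{Uniform bounds.}
Apply Proposition \ref{prop:sub} with all $\beta_j=0$, or Proposition \ref{prop:crit}. Together with Lemma \ref{lem:gronwall} and \eqref{eq:holder}, this gives $\tau\in(0,1]$ such that every $u_n$ exists on $[0,\tau]$, and on this interval
\begin{equation}\label{eq:uniform}
\norm{u_n}_{Y\cap\Yt\cap L^\infty_tL^2_x}+\norm{Ju_n}_{L^\infty_tL^2_x}+\norm{F(u_n)}_{Y'}\le C .
\end{equation}
The same norms of $v$ are finite. Put
\[
f_n=e^{-i\tau\Delta}\big(u_n(\tau)-v(\tau)\big).
\]
Since $J=e^{it\Delta}xe^{-it\Delta}$, the norms $\norm{(1+|x|)f_n}_2$ are bounded.

\smallskip
Step II: \textit{The momentum distribution stays spread.}
We claim that $f_n$ satisfies \eqref{eq:vanishing}. Given a sequence $(\xi_n)$, consider the Galilean transforms
\[
U_n(x,t)=e^{-i\xi_n\cdot x-i|\xi_n|^2t}\,u_n(x+2t\xi_n,t),
\]
and define $\mathcal V_n$ from $v$ in the same way. These are solutions, and
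\[
e^{-it\Delta}U_n(t)=e^{-i\xi_n\cdot x}e^{-it\Delta}u_n(t),
\]
with the same identity for $\mathcal V_n$. Hence $U_n$ and $\mathcal V_n$ obey \eqref{eq:uniform}. By Duhamel's formula,
\begin{equation}\label{eq:fn}
e^{-i\xi_n\cdot x}f_n=e^{-i\xi_n\cdot x}w_n+i\int_0^\tau e^{-it\Delta}\big(F(U_n)-F(\mathcal V_n)\big)\,dt .
\end{equation}
It suffices to show that every subsequence has a further subsequence along which this tends weakly to zero. The first term on the right does so by Lemma \ref{lem:vanishing}. In particular, we may assume that $U_n(0)$ and $\mathcal V_n(0)$ have the same weak limit $\phi_0\in L^2$.

Since $2it\nabla=J-x$, the sequence $U_n$ is bounded in $L^\infty([\epsilon,\tau];H^1_{\mathrm{loc}})$ for every $\epsilon>0$. By the equation, $\partial_tU_n$ is bounded in $L^\infty([\epsilon,\tau];H^{-1}_{\mathrm{loc}})$. By compactness and a diagonal argument, a subsequence of $U_n$ converges almost everywhere on $\R^N\times(0,\tau)$ to a function $U_\infty$.

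Fatou's lemma gives $U_\infty\in Y\cap\Yt$. The spaces $Y$ and $Y'$ are reflexive, so $U_n\rightharpoonup U_\infty$ in $Y$ and $F(U_n)\rightharpoonup F(U_\infty)$ in $Y'$. By \eqref{eq:strichartz} we may pass to the limit in the integral equation:
\[
U_\infty(t)=e^{it\Delta}\phi_0+i\int_0^te^{i(t-s)\Delta}F(U_\infty(s))\,ds .
\]
In the same way, a subsequence of $\mathcal V_n$ converges to a solution $\mathcal V_\infty\in Y\cap\Yt$ of the same integral equation.

Apply Lemma \ref{lem:gronwall} with $h=U_\infty-\mathcal V_\infty$ and $f=|U_\infty|+|\mathcal V_\infty|$. It gives $U_\infty=\mathcal V_\infty$. Therefore $F(U_n)-F(\mathcal V_n)\rightharpoonup0$ in $Y'$, and the integral in \eqref{eq:fn} tends weakly to zero in $L^2$. This proves the claim.

\smallskip
Step III: \textit{Scattering.}
By Step II and Lemma \ref{lem:vanishing},
\[
\big\|e^{i(t-\tau)\Delta}\big(u_n(\tau)-v(\tau)\big)\big\|_{Z([\tau,\infty))}=\norm{e^{it\Delta}f_n}_{Z([\tau,\infty))}\to0 .
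\]
By Lemma \ref{lem:stability}, $u_n$ scatters forward in time for large $n$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of blow-up]
If $d<2s_c$, take $w_\lambda=e^{-i\lambda|y|^2/4}\psi$. By Lemma \ref{lem:examples}, this family is bounded in $X$ and $\sigma(w_\lambda)\to0$. The corresponding matrix has $k(B)=N-d>N-2s_c$. So Theorem \ref{thm:quadratic} gives blow-up for large $\lambda$.

Now let $d=2s_c=1$. Take $\mu>0$ and $\chi\in C_c^\infty(\R)$ with $0\le\chi\le\max\chi=1$, and set
\begin{equation}\label{eq:filament}
w_\lambda(y,z)=\mu\,\lambda^{(N-1)/2}R(\lambda y)\,\chi(z).
\end{equation}
By Lemma \ref{lem:examples}, this family is bounded in $X$ and $\sigma(w_\lambda)\to0$. Moreover $\mm(w_\lambda)=\mu\norm{R}_{L^2}$. Both $\norm{\nabla_yw_\lambda}_2^2$ and $\norm{w_\lambda}_{p+1}^{p+1}$ are proportional to $\lambda^2$, while $\norm{\partial_zw_\lambda}_2$ is constant. Hence \eqref{eq:pohozaev} gives
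\begin{equation}\label{eq:ratio}
\lim_{\lambda\to\infty}\frac{E[w_\lambda]}{\norm{\nabla w_\lambda}_2^2}
=\frac12\left(1-\mu^{p-1}\frac{\int\chi^{p+1}}{\int\chi^2}\right).
\end{equation}
Given $m>\norm{R}_{L^2}$, take $\mu=m/\norm{R}_{L^2}>1$, and take $\chi$ close to the indicator function of an interval. The limit \eqref{eq:ratio} is then negative. For large $\lambda$ the energy is negative, and the solution blows up in both time directions.
\end{proof}

\subsection{Proof of Corollary \ref{cor:rebound}}
\begin{proof}
Use the data \eqref{eq:filament} with $\mu<1$. If $\mu$ is close to $1$ and $\chi$ is close to the indicator function of an interval, then the limit \eqref{eq:ratio} lies in $(0,\epsilon)$. Since $\mm(w_\lambda)=\mu\norm{R}_{L^2}<\norm{R}_{L^2}$, Theorem \ref{thm:main} with $v_0=0$ shows that the solution scatters in both time directions for all large $\lambda$.
\end{proof}

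\end{document}
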